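\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The exactly bistable brain: global dynamics \\
of {\it symbiotic} logistic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Logistic maps excited by the mean activity of their neighbors have been
proposed as a toy model of the sleep-wake alternation. The evidence for the
bistability of such networks has come from linearization and simulation.
Here we prove global results, valid on every connected undirected weighted
network. All orbits converge to fixed points when the coupling $p$ does not
exceed the flip threshold $p_c$ of the synchronized active state, and this
fails for $p_c<p<1$. If, in addition, the second eigenvalue of the averaging
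matrix is below $(1+\sqrt{1-p})/(3p)$, almost every orbit ends either in the
turned off state or in the synchronized turned on state. This constant is
optimal for every $3/4<p<1$: immediately above it there are regular graphs
with arbitrarily many stable states.
\end{abstract}

{\bf Classification:} 05.45.Ra, 05.45.Xt, 89.75.Hc

\section{INTRODUCTION}

Brains of very different size and architecture alternate between sleep and
wakefulness. This observation led L\'opez-Ruiz, Fournier-Prunaret and their
coworkers \cite{source,awake} to look for a network dynamics that is bistable
whatever the wiring. In their model the activity $x_i\in[0,1]$ of each
functional unit is updated by
\begin{equation}
x_i'=F_i(x)=p\,(1+3X_i)\,x_i(1-x_i),\qquad X=Px, \label{model}
\end{equation}
where the matrix $P$ averages over neighbors. For $3/4<p<1$ a turned off
state coexists with a synchronized turned on state. The latter loses
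stability in a flip bifurcation at a value $p_c$, which they estimated by
closing the linearized equations with an auxiliary parameter $\sigma$ and by
simulation. Small and globally coupled networks are explored further in
\cite{two,later}. Diagonalizing $P$ makes the linear analysis exact, as is
standard \cite{pecora,jost}. However, it does not exclude cycles, chaos or
stable patterns elsewhere in phase space.

Global results are available for other models. On one side, symmetric
interactions often provide an energy function \cite{cohen}. In discrete time
this gives convergence for monotone neurons under a bound on the least
eigenvalue \cite{marcus}, and for gradient maps with a restricted step
\cite{buescu}. The response in (\ref{model}) is not monotone. For
non-monotone maps, global convergence right up to the loss of local stability
is delicate even in the plane, where it has been proved with computer
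assistance for the delayed Ricker and logistic maps \cite{bartha,dudas}.

On the other side, weak coupling between bistable units or blocks creates
many stable patterns \cite{mackay,boud}, whereas good expansion can eliminate
them, as in the Kuramoto model \cite{abdalla}. For a consensus model with a
$K$-Lipschitz response, all equilibria are homogeneous if $K\sigma_2<1$,
where $\sigma_2$ is the second eigenvalue of $P$ \cite{consensus}. The
stationary response of a unit in (\ref{model}) has Lipschitz constant $3p$,
so the analogous condition here would be $\sigma_2<1/(3p)$.

Two questions are therefore left for $3/4<p<1$. Can the network sustain an
oscillation before $p_c$ is reached? And when is it {\it exactly bistable},
in the sense that the off and on states both attract open sets and together
attract Lebesgue almost every orbit? We give the following answers.
\begin{itemize}
\item On every connected undirected network, all orbits converge if and only
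if $p\le p_c$ (Theorem \ref{conv}).
\item The network is exactly bistable if $p\le p_c$ and
$\sigma_2<(1+\sqrt{1-p})/(3p)$. Neither bound can be increased
(Theorem \ref{exact}).
\end{itemize}
To our knowledge, neither statement had been proved even for two units.
Section \ref{sec-one} establishes an energy balance for one unit with an
arbitrary input. In Section \ref{sec-many} these balances are summed over the
network, and the stable fixed points are determined. The remaining questions
are collected in the Conclusion.

\section{MODEL OF ONE DRIVEN \\ FUNCTIONAL UNIT}
\label{sec-one}

\subsection{General model}

Let $W$ be the symmetric nonnegative weight matrix of a connected network
with $N\ge2$ nodes, loops being allowed. Put $P_{ij}=W_{ij}/\sum_lW_{il}$, and
let $\pi$ be the probability vector proportional to the row sums of $W$.
Functions of vectors act componentwise, $v^+=\max(v,0)$, and
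\[
\av v=\sum_i\pi_iv_i,\qquad \av{u,v}=\av{uv},\qquad \|v\|^2=\av{v^2}.
\]
For this scalar product $P$ is self-adjoint, with eigenvalues
$1=\sigma_1>\sigma_2\ge\dots\ge\sigma_N\ge-1$. We take $0<p\le1$, so that $F$
maps $[0,1]^N$ into itself.

The {\it off state} is $0$. For $p\ge3/4$ the roots of $p(1+3x)(1-x)=1$ are
$x_\pm=\frac13(1\pm\sqrt{4-3/p})$, and $x_+\one$ is the {\it on state}. The
multipliers of $x\one$, for $x=x_\pm$, are
\begin{equation}
\frac{1-2x}{1-x}+\frac{3x}{1+3x}\,\sigma_j,\qquad j=1,\dots,N. \label{mult}
\end{equation}
Define $k\in[0,2\sqrt3-3]\subset[0,\frac12]$, $c$ and $p_c$ by
\begin{equation}
\frac{k(9+k)}{3(1+k)}=(-\sigma_N)^+,\qquad c=\frac2{3+k},\qquad
p_c=\frac{(3+k)^2}{(1+k)(9+k)}. \label{pc}
\end{equation}
Then $x_+=c$ when $p=p_c$. If $\sigma_N<0$, the last multiplier in
(\ref{mult}) decreases strictly with $x$ and equals $-1$ at $x=c$, so $p_c$
is the flip threshold. It equals $\sqrt3/2$ on bipartite networks. If
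$\sigma_N\ge0$, then $p_c=1$.

We now center the variables at $c$. Write $x=c+(1-c)a$, $x'=c+(1-c)b$ and
\begin{equation}
Q=3p(1-c)^2P+k\,\mathrm{Id},\qquad h=Qa-(1-p/p_c)\one . \label{Q}
\end{equation}
With $\eps=(1-c)/c=(1+k)/2$, equation (\ref{model}) reads at each node
\begin{equation}
1+\eps b=w\,(1+h-ka),\qquad w=(1+\eps a)(1-a). \label{step}
\end{equation}

\subsection{Energy balance of one unit}

In this subsection $a,b,h$ are real numbers and $k\in[0,\frac12]$ is
arbitrary. Set
\begin{gather*}
m=\frac{(1-k)^2}{(1+k)(1+2k)},\qquad \mu=\frac9{(1+k)(1+4k)},\\
\gamma=\tfrac23+k^2,\qquad \lambda=\tfrac56k(1-2k),\qquad
I(s)=\int_0^s\frac{v^2\,dv}{1+v}.
\end{gather*}
The energy of a unit is
\[
\Phi(a)=\eps a^2+\Theta(a),\qquad
\Theta(a)=\begin{cases}-I(-a),&a\le0,\\ \gamma a^3+\lambda a^4,&a\ge0.\end{cases}
\]
For $a\le0$ this is the natural potential of the fixed point equation. For
$a>0$ it has been modified so that the cubic terms cancel along an incipient
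period-two oscillation.

\begin{lemma}\label{unit}
Let $a,b\in[-1/\eps,m]$ and $h\in\mathbb R$ satisfy (\ref{step}), and put
$\xi=a+b$. Then
\[
T:=h(b-a)+\Phi(a)-\Phi(b)+\mu(h^+)^2-\tfrac12(\xi^+)^2\ge0,
\]
with strict inequality if $a\ne b$.
\end{lemma}

The proof occupies the rest of this section. It uses the notation
\[
\beta=\frac{1+k^2}2,\qquad \omega=\frac\beta\eps,\qquad d=\omega-ka,\qquad
\ell=\frac{\eps}{\max_a w}=\frac{4\eps^2}{(1+\eps)^2}.
\]
Expanding (\ref{step}) gives
\begin{gather}
wh=\eps(\xi+da^2), \label{id1}\\
h-\eps\xi=\eps da^2+(1-w)h=\eps a^2+(1-w)(h-ka), \label{id2}\\
T=(b-a)(h-\eps\xi)+\Theta(a)-\Theta(b)+\mu(h^+)^2-\tfrac12(\xi^+)^2.
\label{id3}
\end{gather}
We need some elementary bounds on $0\le k\le\frac12$.
\begin{itemize}
\item The function $m(k)$ is decreasing and convex, being a product of
positive functions of this kind. Moreover
\begin{equation}
m\le\frac1\eps-1,\qquad m\le\frac1{1+5k},\qquad km^2\le\frac1{20},\qquad
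km\le\frac1{13}. \label{mb}
\end{equation}
The first bound is clear. The second reduces to $k^2(11-5k)\ge0$ and implies
the third. The fourth reduces to $(1-5k)^2+k^2(3-13k)\ge0$. This is clear for
$k\le\frac3{13}$, and the polynomial increases on $[\frac3{13},\frac12]$.
\item We have $0.828<2\sqrt2-2\le\omega\le1$. Hence $\frac34\le d\le1$ when
$0\le a\le m$. Also $\gamma\le\frac{11}{12}$ and $0\le\lambda\le\frac5{48}$.
\item We have $\ell(1-\eps)\le0.23$, the maximum $0.2268\ldots$ being attained
at $\eps=(\sqrt{17}-3)/2$. Also
$\eps-\ell=\eps(1-\eps)^2/(1+\eps)^2\le\frac1{18}$.
\item Finally,
\begin{equation}
\mu\eps^2\ge\mu\ell^2\ge1+\tfrac34m. \label{mub}
\end{equation}
After clearing denominators, the second inequality says that
\[
9-54k+1179k^2-48k^3-1873k^4-1678k^5-563k^6-44k^7\ge0.
\]
For $k\le\frac12$ the left side is at least $9-54k+440k^2>0$.
\end{itemize}
We call a unit {\it low} if $a\le0$ and {\it high} if $a>0$, and examine the
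four possible steps.

\subsubsection{Step from low to low}

Let $a,b\le0$ and $\delta=b-a$. If $a=-1/\eps$, then $b=a$ and $T\ge0$.
Otherwise $w>0$. Since $\Phi'(a)=ka+a/(1-a)$, equation (\ref{step}) gives
$h-\Phi'(a)=\eps\delta/w$. Furthermore
\[
\Phi(b)-\Phi(a)-\Phi'(a)\delta
=\frac{k\delta^2}2+\int_a^b\frac{(v-a)\,dv}{(1-a)(1-v)}
\le\frac{\delta^2}2\Bigl(k+\frac1{1-a}\Bigr),
\]
strictly if $\delta\ne0$. As $2\eps-kw-(1+\eps a)=\eps d|a|\ge|a|/2$, we get
\begin{equation}
h\delta+\Phi(a)-\Phi(b)\ge\frac{|a|\,\delta^2}{4w}, \label{low}
\end{equation}
strictly if $\delta\ne0$. Since $\xi^+=0$, this case is settled.

\subsubsection{Step from high to high}

Let $a,b>0$. Then $0\le1-w\le a$, and (\ref{id1}) gives $z:=h/\eps\ge\xi>0$.
By (\ref{mub}), the last two terms of (\ref{id3}) add up to at least
$(\frac12+\frac34m)z^2$.

If $b\ge a$, the first term of (\ref{id3}) is nonnegative by (\ref{id2}), and
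$\Theta(b)\le\frac{49}{48}mz^2$. If $b<a$, then
$\Theta(a)-\Theta(b)\ge(a-b)\eps da^2$ because $\gamma\ge\beta$, while
$(a-b)(1-w)h\le\eps a^2z\le\frac34mz^2$. In both cases $T>0$.

\subsubsection{Step from high to low}

Let $a>0\ge b$ and $s=a+da^2$, so that $b=-s+wh/\eps$ and $0\le w\le1$. We
have $\Phi''\le2\eps$ on the negative half-line. Taylor's formula at $-s$,
after dropping the term $w(1-w)h^2/\eps\ge0$, yields
\begin{equation}
T\ge D-Gh+\mu(h^+)^2-\tfrac12(\xi^+)^2, \label{exit}
\end{equation}
where
\begin{align*}
D&=\Phi(a)-\Phi(-s)=I(s)-\tfrac13a^3+(\lambda+2k\eps-\eps d^2)a^4,\\
G&=a+s+w\Phi'(-s)/\eps=(1-w)(a+s)+w\bigl(I'(s)/\eps-da^2\bigr).
\end{align*}

{\it Bound for $D$.} Let $\nu=a/(1+a+a^2)\le\frac13$. Then
$I'(a+a^2)=(1+\nu)a^2$, and differentiation verifies the equality in
\[
I(a+a^2)-\tfrac13a^3-\tfrac34a^4=\int_0^a\frac{v^4(1-v)}{1+v+v^2}\,dv
>\nu a^4\Bigl(\frac15-\frac a6\Bigr).
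\]
Put $e=1-d=1-\omega+ka\ge0$. By convexity,
$I(s)\ge I(a+a^2)-e(1+\nu)a^4$. Therefore
\[
\frac D{a^4}>\lambda+\frac14+\frac k2+k^2+e(k-\eps e)
+\nu\Bigl(\frac15-\frac a6-e\Bigr).
\]
Here $1-\omega=k(1-k)/(1+k)\le k-\frac43k^2$ and $\eps e\le k$. Also
$\frac a6+ka\le\frac15$ by (\ref{mb}), so the last term is at least
$-(1-\omega)/3$. It follows that
\begin{equation}
D>\bigl(\tfrac14+k-\tfrac29k^2\bigr)a^4. \label{D}
\end{equation}

{\it Bounds for $G$.} From $a\le s\le a+a^2$ we get
$\frac12a^2\le I'(s)\le\frac43a^2$. Since $1-w\ge a/4$, this gives
$G\ge\frac12a^2-\frac13a^2>0$. Write $t=1/\eps$ and $\bar a=1-a$, so that
$d=t-1+k\bar a$ and $t=2-kt$. The upper bound on $I'(s)$ gives
\begin{align*}
G/a^2&\le2-2\eps\bar a+d(1-2w)+\tfrac43tw\\
&=3-k\bigl[t(1-\tfrac23w)+2w\bar a\bigr]-\tfrac13\bar a(\bar a-ka)\\
&\le3-k\bigl[1+a+\tfrac43a\bar a+\tfrac43w(1-2a)\bigr].
\end{align*}
The last line uses $t\ge1+a$ and $\bar a\ge5ka$, both from (\ref{mb}). Its
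bracket is affine in $w$, and $\bar a\le w\le\frac32\bar a$ because
$\eps a\le1-\eps\le\frac12$. At the two ends of this range the bracket equals
$2-\bar a+\frac43\bar a^2$ and $2-\frac53\bar a+\frac83\bar a^2$, both larger
than $\frac53$. Hence $G\le(3-\frac53k)a^2$. Together with (\ref{D}), this
gives
\begin{gather*}
\frac{G^2}{4\mu}\le\frac{(3-\frac53k)^2(1+k)(1+4k)}{36}\,a^4
\le\frac{9+36k-8k^2}{36}\,a^4<D,\\
z_0:=\frac G{2\mu\eps}\le\frac{(3-\frac53k)(1+4k)}9\,a^2\le\tfrac34a^2\le da^2.
\end{gather*}

If $h\le0$, then $\xi\le0$ and (\ref{exit}) gives $T\ge D>0$. If $h>0$, put
$z=h/\eps$. Then $\xi=wz-da^2\le z-z_0$, and by (\ref{mub})
\[
T\ge D-\frac{G^2}{4\mu}+\mu\eps^2(z-z_0)^2-\tfrac12(\xi^+)^2>0 .
\]

\subsubsection{Step from low to high}

Let $a=-s\le0<b$, so that $w>0$. Put $H=h^+/\ell$. By (\ref{id1}) and the
bounds on $\ell$,
\begin{equation}
H\ge\xi+0.828\,s^2,\qquad \ell(w-1)\le\min\bigl(0.23\,s,\tfrac1{18}\bigr).
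\label{H}
\end{equation}
Since $\gamma=2\beta-\frac13$, the cubic terms factor as
\begin{equation}
\beta(s+b)s^2-\tfrac13s^3-\gamma b^3=-\xi E, \label{cubic}
\end{equation}
where
\[
E=\gamma b(b+s)+(\beta-\tfrac13)s^2
=(\tfrac32+\tfrac52k^2)s^2+\gamma\xi(b+2s).
\]

{\it Suppose first that $b\le s$.} We have
$h-\eps\xi\ge\beta s^2-\frac14sH$. For $w\ge1$ this follows from the first
form of (\ref{id2}). For $w<1$ it follows from the second, since then
$h-ka>0$ by (\ref{step}), and $\eps\ge\beta$. Also
$E\ge(s+2b)^2/6\ge E_0:=s(s+2b)/6$ and $I(s)\le s^3/3$. Thus
\[
T\ge(s-b)E_0-\tfrac14s(s+b)H+H^2-\tfrac19b^4 .
\]
Insert $s-b\ge\frac45s^2-H$ and minimize over $H$. With $\tau=b/s$,
\[
T\ge s^4\Bigl[\frac2{15}(1+2\tau)-\frac{(5+7\tau)^2}{576}-\frac{\tau^4}9\Bigr].
\]
The bracket is concave in $\tau$ and positive at $\tau=0$ and $\tau=1$, so
$T>0$.

{\it Suppose now that $b>s$.} Then $\xi>0$, $h>0$ and $s<1$. With $S=s^2$ we
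have $I(s)\le s^3/3-S^2/8$. Using $s+b=2s+\xi$ in (\ref{id2}) and (\ref{id3}),
together with (\ref{mub}), (\ref{H}) and (\ref{cubic}), we obtain
\[
T\ge(1+\tfrac34m)H^2-\bigl(0.46S+\tfrac1{18}\xi\bigr)H-\tfrac12\xi^2-\xi E
+\bigl(k+k^2+\tfrac18\bigr)S^2-\lambda b^4.
\]
The right side increases with $H$ for $H\ge\xi+0.828S$. Hence
\begin{align*}
T\ge{}&\bigl(\tfrac49+\tfrac34m\bigr)\xi^2
+\bigl(1.242m-0.35-\tfrac52k^2\bigr)\xi S\\
&+(0.429+0.514m+k+k^2)S^2-\gamma\xi^2(b+2s)-\lambda b^4 .
\end{align*}
We bound the last two terms by quadratic forms in $(\xi,S)$. First,
\[
\xi(b+2s)\le Ab\xi+BS\le Am\xi+BS
\quad\text{for }(A,B)=(\tfrac53,\tfrac23)\text{ or }(2,\tfrac14),
\]
the differences in the first inequality being $\frac23(b-2s)^2$ and
$(b-\frac32s)^2$. Second, $\frac43(b\xi+S)-b^2=\frac13(b-2s)^2\ge0$, so by
(\ref{mb})
\[
\lambda b^4\le\tfrac{16}9\lambda(m\xi+S)^2
\le(1-2k)\bigl(\tfrac2{27}\xi^2+0.228\,\xi S+\tfrac{40}{27}kS^2\bigr).
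\]
Consequently $T\ge c_1\xi^2+c_2\xi S+c_3S^2$, where
\begin{align*}
c_1&=\tfrac49-\bigl(\tfrac23A-\tfrac34\bigr)m-\tfrac1{13}Ak-\tfrac2{27}(1-2k),\\
c_2&=1.242\,m_0-0.35-\tfrac52k^2-B\gamma-0.228(1-2k),
\end{align*}
for any $m_0\le m$ and any $c_3\le0.429+0.514m-0.482k+3.96k^2$. The tangents
to $m$ at $k=\frac1{10}$ and $k=\frac13$ show that $m\ge0.9-3k$ and
$m\ge0.53-k$. We choose as follows.
\begin{itemize}
\item For $0\le k\le\frac15$, take $(A,B)=(\frac53,\frac23)$, $m_0=0.9-3k$ and
$c_3=0.6$. This $c_3$ is admissible because $m\ge\frac8{21}$ and
$3.96k^2-0.482k\ge-0.015$.
\item For $\frac15\le k\le\frac12$, take $(A,B)=(2,\frac14)$, $m_0=0.53-k$ and
$c_3=2.3k$. This $c_3$ is admissible because $3.96k^2-3.296k+0.701>0$.
\end{itemize}
On each interval $c_1,c_2,c_3$ are concave in $k$. For fixed $\xi>0$ and
$S\ge0$ it therefore suffices to check positivity at the endpoints:
\[
\begin{array}{c|c|ccc}
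\text{interval}&k&c_1\ge&c_2\ge&c_3\\ \hline
{[0,1/5]}&0&0.009&0.09&0.6\\
&1/5&0.23&-0.69&0.6\\ \hline
{[1/5,1/2]}&1/5&0.14&-0.36&0.46\\
&1/2&0.31&-1.17&1.15
\end{array}
\]
The entries of the first row are positive, and those of the other rows
satisfy $c_2^2<4c_1c_3$. Thus $T>0$, and Lemma \ref{unit} is proved. \qed

\section{GLOBAL DYNAMICS OF MANY \\ COUPLED FUNCTIONAL UNITS}
\label{sec-many}

\subsection{Convergence of the orbits}

Call a fixed point {\it unstable} if it has a multiplier of modulus larger
than $1$. We recall a standard fact (compare \cite{panageas}), with a proof
that does not require $F$ to be invertible.

\begin{lemma}\label{null}
The points whose orbits converge to an unstable fixed point form a Lebesgue
null set.
\end{lemma}

\begin{proof}
At an unstable fixed point split $\mathbb R^N=E^u\oplus E^{cs}$, with adapted
norms. Take two distinct orbits that stay in a small closed ball around the
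point. If the $E^u$ component of their difference is at least as large as the
$E^{cs}$ component, it remains so and grows geometrically, which is
impossible. Hence the compact set of points that never leave the ball meets
each translate of $E^u$ at most once, and it is null. The interiors of
countably many such balls cover all unstable fixed points. Finally, $F$ is
polynomial and $\det DF(0)=p^N\ne0$, so preimages of null sets are null.
\end{proof}

\begin{theorem}\label{conv}
On any connected undirected network, every orbit in $[0,1]^N$ converges to a
fixed point if $0<p\le p_c$. For $3/4<p<1$ the cube
$\mathcal C=(x_-,1-x_-)^N$ is forward invariant, and:
\begin{itemize}
\item if $p\le p_c$, every orbit in $\mathcal C$ converges to the on state;
\item if $p>p_c$, almost every orbit in $\mathcal C$ fails to converge.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1: fixed points.} If a fixed point has maximum $M>0$, the equation
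at a maximal node gives $p(1+3M)(1-M)\ge1$. Hence $p\ge3/4$ and $M\le x_+$.
If $M=x_+$, all neighbors of that node have the value $x_+$, and by
connectedness the point is $x_+\one$. Likewise a positive minimum $M'$
satisfies $p(1+3M')(1-M')\le1$. So for $p>3/4$ the on state is the only fixed
point with all coordinates above $x_-$.

{\it Step 2: an absorbing set.} In Steps 2 to 4 let $p\le p_c$. Since
$\max x'\le p_c(1+3\max x)/4$, every orbit satisfies
$\limsup\max x\le p_c/(4-3p_c)$. In the centered variables this is
\[
\limsup\max a\le\frac{(1-k)^2(9+k)}{(1+k)(9+22k+k^2)} .
\]
For $k>0$ the right side is less than $m$. For $k=0$ we always have
$a\le1=m$. Thus Lemma \ref{unit} eventually applies at all nodes and times.

{\it Step 3: a Lyapunov function.} We have $3p(1-c)^2\le3(1+k)/(9+k)$. By
(\ref{pc}), the self-adjoint matrix $Q$ has its spectrum in $[0,q]$, where
$q=(1+4k)/3\le1$. Note that $\mu=4/(q+q^2)$. Let $\delta=b-a$, $\xi=a+b$, and
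let $h'$ be the next value of $h$. Then $h'-h=Q\delta$. Since $Q$ has
nonnegative entries, also $h+h'\le Q\xi\le Q\xi^+$. Hence
\[
\|h'-h\|^2\le q\av{\delta,Q\delta},\qquad \|(h+h')^+\|\le q\|\xi^+\| .
\]
For real numbers $u,v$,
\[
\frac{(u-v)^2}q+\frac{((u+v)^+)^2}{q^2}\ge\mu\bigl((u^+)^2+(v^+)^2\bigr).
\]
Indeed, if $u\ge0\ge v$, apply the Cauchy--Schwarz inequality to
$2u\le(u-v)+(u+v)^+$. If $u,v\ge0$, expand and use $q\le1$ and
$(1+q)^2\ge4q$. The other cases are symmetric or trivial. It follows that
\begin{equation}
\av{\delta,Q\delta}+\|\xi^+\|^2\ge\mu\bigl(\|h^+\|^2+\|(h')^+\|^2\bigr).
\label{net}
\end{equation}
Now define
\[
L_0(a)=\av{\Phi(a)}-\tfrac12\av{a,Qa}+(1-p/p_c)\av a,\qquad
L(a)=L_0(a)+\tfrac\mu2\|h^+\|^2 .
\]
The symmetry of $Q$ gives
\begin{equation}
L_0(a)-L_0(b)=\av{h\delta+\Phi(a)-\Phi(b)}+\tfrac12\av{\delta,Q\delta}.
\label{L0}
\end{equation}
With (\ref{net}) we conclude that $L(a)-L(b)\ge\av T$. By Lemma \ref{unit},
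this is positive unless $a=b$. As $L$ is continuous, it is constant on the
$\omega$-limit set $\Omega$ of the orbit, so $\Omega$ consists of fixed
points. Therefore $\delta\to0$ and $\Omega$ is connected.

{\it Step 4: the limit is a single point.} If $\Omega$ contains $x=c\one$,
then $p=p_c$ and this fixed point is isolated by Step 1, so the orbit
converges to it. Otherwise Step 1 and compactness give $\eta>0$ such that
eventually $a\le-\eta$ at all nodes. We then use the {\L}ojasiewicz argument
\cite{absil} in the coordinates $v=\sqrt{1+\eps a}$.

In these coordinates $L_0$ is an analytic function $\Lambda(v)$ on
$(-1,1)^N$. Put $g=h-\Phi'(a)$. Then
\[
\partial_i\Lambda=-2\pi_iv_ig_i/\eps,\qquad \delta=wg/\eps,\qquad
v^2\le w\le3v^2 .
\]
So $|v_i'-v_i|\le3v_i|g_i|$. Using (\ref{low}) and (\ref{L0}), we find
positive constants $C_1,C_2$ with
\[
\Lambda(v)-\Lambda(v')\ge C_1|\nabla\Lambda(v)|^2,\qquad
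|v'-v|\le C_2|\nabla\Lambda(v)| .
\]
Subtract a constant so that $\Lambda=0$ on $\Omega$. By the {\L}ojasiewicz
gradient inequality for analytic functions, there is $\theta\in(0,1)$ such
that $|\Lambda|^{1-\theta}\le C_3|\nabla\Lambda|$ near the compact set
$\Omega$. If $\Lambda$ reaches $0$, the orbit is stationary. Otherwise
concavity gives $|v'-v|\le C_4(\Lambda(v)^\theta-\Lambda(v')^\theta)$ at all
large times. The right side telescopes, so the orbit converges.

{\it Step 5: the cube.} Let $3/4<p<1$. We have
$x_-=(1-p)/(3px_+)<4(1-p)/(4-3p)$. So for every $\alpha$ slightly larger than
$x_-$, on $[\alpha,1-\alpha]^N$,
\[
\alpha\le p(1+3\alpha)\alpha(1-\alpha)\le F_i\le p(4-3\alpha)/4\le1-\alpha .
\]
These invariant compact cubes exhaust $\mathcal C$. By Step 1, the only
possible limit of an orbit in $\mathcal C$ is the on state. For $p>p_c$ that
state is unstable by (\ref{mult}), and Lemma \ref{null} applies.
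\end{proof}

\subsection{Exact bistability and multistability}

It remains to decide which fixed points can attract. For $3/4<p<1$ put
\[
r=\sqrt{1-p},\qquad \sigma_*=\frac{1+r}{3p}=\frac1{3(1-r)},\qquad
\alpha_*=(1+r)\sigma_* .
\]
Then $\frac13<\sigma_*<\alpha_*<1$.

\begin{theorem}\label{exact}
Let $3/4<p<1$.
\begin{itemize}
\item[(i)] If $\sigma_2<\sigma_*$, every fixed point other than the off and on
states is unstable. The network is then exactly bistable if and only if
$p\le p_c$.
\item[(ii)] For every $\bar\sigma>\sigma_*$ there are connected regular simple
graphs with $\sigma_2<\bar\sigma$ and $p<p_c$ that have arbitrarily many
asymptotically stable fixed points.
\end{itemize}
\end{theorem}

\begin{proof}
Let $x$ be a fixed point with support $U$, and put $y=x/(1-x)$. On $U$ the
fixed point equation is
\begin{equation}
3pX=r^2+y=x\Bigl[(1+r)^2+\frac{(y-r)^2}y\Bigr]. \label{fix}
\end{equation}
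The Jacobian is block triangular. Each $i\notin U$ contributes the multiplier
$p(1+3X_i)$. If $P_U$ is the principal submatrix on $U$, the other block is
\begin{equation}
\mathrm{Id}+\mathrm{diag}\bigl(x(1-x)\bigr)
\bigl[3pP_U-\mathrm{diag}\bigl((1+y)^2\bigr)\bigr]. \label{jac}
\end{equation}
It is self-adjoint for the weights $\pi_i/(x_i(1-x_i))$.

(i) Suppose that $x$ is nonconstant and not unstable. We show that
$\sigma_2\ge\sigma_*$. By the description of the Jacobian, $3pX_i\le r^2$ off
$U$, and
\begin{equation}
3p\av{v,Pv}\le\av{(1+y)^2v^2}\quad\text{for all $v$ supported in $U$.}
\label{stab}
\end{equation}
We test this with
\[
v=\frac{y+\min(y,r)^2}{(1+y)^2},
\]
which satisfies $0\le v\le x$, with $v=x$ where $y\le r$. Since $P$ has
nonnegative entries, $\av{x-v,P(x-v)}\ge0$, that is,
$\av{v,Pv}\ge\av{2v-x,X}$. A direct computation for $y\le r$ and for $y\ge r$
gives $(1+y)^2v^2-(2v-x)(r^2+y)=v(y^2-r^2)$. So (\ref{fix}) and (\ref{stab})
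imply
\begin{equation}
\av{v(y^2-r^2)}\ge0. \label{test}
\end{equation}

Let $\bar x=\av x$ and $\psi(x)=x(y-r)$. The quantity
$3p(X-\sigma_*x)-r^2$ equals $\psi(x)$ on $U$. Off $U$ it is at most
$0=\psi(x)$, and there $x-\bar x<0$. Consequently
\[
3p(\sigma_2-\sigma_*)\|x-\bar x\|^2\ge3p\av{x-\bar x,X-\sigma_*x}
\ge\av{(x-\bar x)\psi(x)} .
\]
It suffices to show that the last average is nonnegative. The function $\psi$
is nonpositive on $[0,u]$ and increasing on $[u,1)$, where $u=r/(1+r)$.
\begin{itemize}
\item If $\bar x\ge u$, then $(x-\bar x)(\psi(x)-\psi(\bar x))\ge0$ at every
node, and we take the average.
\item If $\bar x<u$, the result follows from (\ref{test}) and the pointwise
inequalities
\[
(x-\bar x)\psi(x)\ge\frac{u-\bar x}u\,x^2(y-r)
\ge\frac{u-\bar x}{2r}\,v(y^2-r^2).
\]
The first holds because $x/u-1$ has the sign of $y-r$. The second amounts to
$(y-r)Z\ge0$, where
\[
Z=2(1+r)y^2-\bigl(y+\min(y,r)^2\bigr)(y+r).
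\]
For $y\le r$ we have $Z=y(y-r)(1-y)\le0$. For $y\ge r$ we have $Z\ge0$, since
$y+r^2\le(1+r)y$ and $y+r\le2y$.
\end{itemize}
So all nonconstant fixed points are unstable when $\sigma_2<\sigma_*$. The
point $x_-\one$ is unstable by (\ref{mult}) with $j=1$. The off state is
asymptotically stable, since $DF(0)=p\,\mathrm{Id}$. Theorem \ref{conv} and
Lemma \ref{null} now give the second assertion of (i).

(ii) Fix $\sigma$ with $\sigma_*<\sigma<\min(\bar\sigma,\alpha_*)$. Take as
nodes the cells of $K$ boards of size $j\times j$. Join all pairs of cells on
the same board. Join two cells on different boards when their positions agree
in exactly one coordinate. The adjacency matrix is
$\mathrm{Id}\otimes A_{j^2}+A_K\otimes R$, where $A_n$ is that of the complete
graph on $n$ nodes and $R=A_j\otimes\mathrm{Id}+\mathrm{Id}\otimes A_j$. The
graph is connected and regular of degree $(j-1)(j+2K-1)$. Its other adjacency
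eigenvalues are
\[
(j-1)^2,\qquad (K-1)(j-2)-1,\qquad 1,\qquad 1-j,\qquad 1-2K .
\]
Let $j,K\to\infty$ with $j/(j+2K)\to\sigma$. After division by the degree
these tend to $\sigma,\frac{1-\sigma}2,0,0,0$. As $\sigma>\frac13$, we get
$\sigma_2\to\sigma$ and $p_c\to1$.

Let $U$ be a union of $l$ boards. The fraction of neighbors lying in $U$ is
\[
\alpha=\frac{j+2l-1}{j+2K-1}\ \text{ for nodes in }U,\qquad
\alpha'=\frac{2l}{j+2K-1}\ \text{ for the others.}
\]
Choose the least $l$ with $\alpha>\alpha_*$. Then $\alpha\to\alpha_*$,
$\alpha'\to\alpha_*-\sigma$, and $l/K\to(\alpha_*-\sigma)/(1-\sigma)\in(0,1)$.
The equation $3p(\alpha-\alpha_*)=(y-r)^2/y$ has a root $y>r$, and $y\to r$.
By (\ref{fix}), the vector equal to $y/(1+y)$ on $U$ and to $0$ elsewhere is a
fixed point.

For large $K$ the block (\ref{jac}) has nonnegative entries, its diagonal
being $1-y$, and its row sums are $1+(r^2-y^2)/(1+y)<1$. Off $U$,
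\[
3pX_i\to3p(\alpha_*-\sigma)u<3p(\alpha_*-\sigma_*)u=r^2,
\]
so the remaining multipliers eventually lie in $(0,1)$. This gives
$\binom Kl\to\infty$ asymptotically stable fixed points.
\end{proof}

Some consequences, for $3/4<p<1$, are the following.
\begin{itemize}
\item Two mutually excited units \cite{two} have $\sigma_2=-1$. They are
exactly bistable if and only if $p\le\sqrt3/2$.
\item The triangle, called partial mutual excitation in \cite{source}, has
$\sigma_2=\sigma_3=-\frac12$. It is exactly bistable if and only if
$p\le p_c=0.929\ldots$ This agrees with the onset of period-two cycles near
$0.93$ reported there.
\item The all-to-all network $P_{ij}=1/N$ has $\sigma_2=\sigma_N=0$. It is
exactly bistable on the whole interval, for every $N$.
\item Fix a degree $\Delta\ge3$ and $\eta>0$. By Friedman's theorem
\cite{friedman}, a uniformly random $\Delta$-regular graph satisfies
$\max(\sigma_2,|\sigma_N|)\le2\sqrt{\Delta-1}/\Delta+\eta$ with probability
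tending to $1$ as $N\to\infty$. For $\Delta\ge35$ and small $\eta$ this bound
is below $\frac13$. Such a graph is exactly bistable if and only if $p\le p_c$,
and (\ref{pc}) gives
$p_c=1-12|\sigma_N|/(9+k)^2\ge1-8/(27\sqrt\Delta)$.
\end{itemize}

\subsection{Transition between the two states}

Let $3/4<p<1$ and $p\le p_c$. Convergence turns the switching strategies of
\cite{source,awake} into rigorous criteria.

\subsubsection*{Reaching the off state}

Set to zero all units outside a set $U$; they remain zero afterwards. By
(\ref{fix}), a fixed point supported in $U$ satisfies $P_Ux\ge\alpha_*x$. So
if the spectral radius of $P_U$ is less than $\alpha_*$, the only such point
is $0$, and by Theorem \ref{conv} the whole network turns off. For
$P_{ij}=1/N$ this happens whenever the silenced fraction exceeds
\[
1-\alpha_*=\frac{2\,(1-2\sqrt{1-p})}{3\,(1-\sqrt{1-p})}.
\]
For any smaller fraction, (\ref{fix}) has a nonzero solution that is constant
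on $U$.

\subsubsection*{Reaching the on state}

By Theorem \ref{conv}, any stimulus that places all activities in
$(x_-,1-x_-)$ turns the network on, whatever its size and wiring. No larger
interval has this property, since both $x_-\one$ and $(1-x_-)\one$ are mapped
to $x_-\one$.

\section{CONCLUSION}

For symbiotic logistic networks with symmetric weights, the linear flip
threshold is also the threshold of global convergence. No cycle, invariant
curve carrying a rotation, or chaotic attractor exists up to $p_c$, and
$p_c\ge\sqrt3/2$ on every network. The coexistence of an off state and an
active regime for $3/4<p<1$ is indeed independent of topology, as proposed in
\cite{source,awake}. The absence of further attractors is not. For $p\le p_c$
it is guaranteed by $\sigma_2<(1+\sqrt{1-p})/(3p)$, and by no larger bound on
$\sigma_2$.

This condition is optimal as a spectral criterion, but we do not claim that it
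is necessary for a given network, and we have not treated the case of
equality. We have also not described the non-convergent regime for
$p_c<p<1$. Both theorems use the symmetry of the weights, so directed
networks, such as the three-unit ring of \cite{source}, remain open.

\end{document}
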